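\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\demph}[1]{\emph{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\CK}{\mathit{CK}}
\newcommand{\Mol}{\operatorname{Mol}}
\newcommand{\eps}{\varepsilon}

\title{Convex polytopes are pasting diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multiplihedron, composihedron, framed polytope, pasting diagram, computad, fiber polytope}

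\begin{document}

\begin{abstract}
We attach a free strict $\omega$-category to every convex polytope with a generic frame. Its generators are the faces, and the source and target of a face are explicit composites of its lower and upper facets. We also prove that every such polytope is a pasting diagram in the sense of Hadzihasanovic. This establishes a corrected form of a statement announced by Kapranov and Voevodsky in 1991, whose original form is false because framed polytopes may contain loops. We finish with the multiplihedra, composihedra, and associahedra, which have frames without loops and give coherence laws in every dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Forcey, Lauve, and Sottile~\cite{FLS} used the splitting and grafting of painted trees to build Hopf structures on the vertices of multiplihedra and composihedra. In low dimensions these polytopes, like the associahedra, are axioms of category theory. The pentagon governs monoidal categories, the hexagon governs their functors, and the first few composihedra govern enriched bicategories~\cite{For2},~\cite[Section~5.1]{FLS}. Trimble~\cite{Tri} drew such diagrams as far as tetracategories. To read a polytope as a diagram in any dimension, one must divide the facets of each face into a source and a target, and then show that each half can be composed.

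Kapranov and Voevodsky~\cite{KV} proposed a rule that applies to all convex polytopes: choose generic coordinates, and let the lower facets be the source and the upper facets the target. On cyclic simplices this gives Street's orientals~\cite{Str}. They announced that it always gives a pasting scheme in the sense of Johnson~\cite{Joh}. Laplante-Anfossi, Medina-Mardones, and Padrol~\cite{LMP} recently refuted this. Johnson's schemes, like Steiner's complexes~\cite{St2}, may not contain directed loops, and there are polytopes on which every generic choice of coordinates produces one.

We show that the loops do not prevent composition. In Section~\ref{sec:free} we prove that every framed polytope generates a free strict $\omega$-category, with one generator for each face and with the sources and targets that Kapranov and Voevodsky prescribed (Theorem~\ref{thm:free}). The composites are given by a formula resembling an iterated integral over the normal fan, and refinements of normal fans induce $\omega$-functors. In Section~\ref{sec:mol} we prove that every framed polytope is a molecule (Theorem~\ref{thm:mol}). Molecules are the pasting diagrams of Hadzihasanovic~\cite{Had}, in which loops are allowed; we believe the question of whether they include all framed polytopes goes back to~\cite{LMP}. Both theorems apply, for instance, to the categorical $n$-associahedra, which are now known to be polytopes~\cite{BBP}.

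Two familiar ideas lie behind the proofs. We treat the normal fan as a string diagram and evaluate it by slicing, as Joyal and Street~\cite{JS} did in the plane; see~\cite{DD} for string diagrams in higher dimensions. The slices are the coherent subdivisions of Billera and Sturmfels~\cite{BS}. The top cells of a coherent subdivision are known to have an acyclic visibility order~\cite{Ede}, which suggests the first step of a composition. Slicing keeps every intermediate stage coherent, so the remaining steps can be taken as well.

Sections~\ref{sec:painted} and~\ref{sec:laws} return to painted trees. We give a frame in which the multiplihedra, composihedra, and their relatives have no loops, lift the coproducts of~\cite{FLS} to $\omega$-functors, and obtain the coherence laws of these shapes in all dimensions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Strict \texorpdfstring{$\omega$}{omega}-categories}

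An \demph{$\omega$-category} is a set $\calD$ of \demph{cells} carrying, for each $k\geq0$, the structure of the set of arrows of a category. We write $d_k^-$ and $d_k^+$ for its source and target, regarded as identity arrows, and $u\circ_k v$ for its composition, defined when $d_k^+u=d_k^-v$. For $j<k$ and all signs $\alpha,\beta$ one requires
\begin{gather*}
 d_j^\beta d_k^\alpha\ =\ d_k^\alpha d_j^\beta\ =\ d_j^\beta\,,\qquad
 d_k^\alpha(u\circ_j v)\ =\ d_k^\alpha u\circ_j d_k^\alpha v\,,\\
 (u\circ_k u')\circ_j(v\circ_k v')\ =\ (u\circ_j v)\circ_k(u'\circ_j v')\,,
\end{gather*}
whenever the left sides are defined. The last identity is the \demph{interchange law}. A \demph{$k$-cell} is a cell fixed by $d_k^\pm$, and every cell must be a $k$-cell for some $k$. In this convention a $k$-cell is also a $(k{+}1)$-cell. An \demph{$\omega$-functor} is a map preserving all the operations.

Two $k$-cells are \demph{parallel} if they have the same images under $d_j^\pm$ for all $j<k$. Suppose that every cell of $\calD$ is an $(n{-}1)$-cell and that parallel pairs $(u_i^-,u_i^+)$ are given. We may \demph{freely adjoin} $n$-cells $u_i$ with $d_{n-1}^\pm u_i=u_i^\pm$. This leaves the $(n{-}1)$-cells unchanged. An $\omega$-functor on the result is the same as one on $\calD$ together with a choice of $n$-cells, with the appropriate sources and targets, as images of the $u_i$. An $\omega$-category built from a set of $0$-cells by doing this for $n=1,2,\dotsc$ is \demph{freely generated}, and its presentation is called a \demph{computad} or \demph{polygraph}~\cite{Poly}.

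\subsection{Framed polytopes}

Let $P$ be a convex polytope in a real vector space whose dual is $V$. Faces are nonempty, and $P$ is one of them. For a face $F$ and $x\in V$, let $F^x$ be the face of $F$ on which $x$ is largest. For fixed $x,y\in V$ and all sufficiently small $\eps>0$,
\begin{equation}\label{eq:perturb}
 F^{x+\eps y}\ =\ (F^x)^y\,.
\end{equation}

A \demph{frame} is a sequence $e_1,e_2,\dotsc$ in $V$. Write $\pi_k:=(e_1,\dotsc,e_k)$, a linear map to $\R^k$, and for $s\in\R^k$ write $\ell_s:=s_1e_1+\dotsb+s_ke_k$. The frame is \demph{generic} for $P$ if, for every $k$, the map $\pi_k$ is injective on each $k$-dimensional face. A \demph{framed polytope} is a polytope with a generic frame. Only the first $\dim P$ terms of the frame will matter.

If $G$ is a facet of an $n$-dimensional face $F$, then genericity gives $G=F^{\pm e_n+\ell_s}$ for a unique sign and a unique $s\in\R^{n-1}$. We call $G$ an \demph{input} or an \demph{output} of $F$ according as the sign is $-$ or $+$. This is the rule of Kapranov and Voevodsky.

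If $\dim G=k{+}1$, then for each $x\in V$ there is a unique $s\in\R^{k+1}$ making $x+\ell_s$ constant on $G$. Its last coordinate $\tau_G(x)$ is linear in $x$. Define the finite set
\[
 T_k(x)\ :=\ \{0\}\cup\{\tau_G(x)\mid G\text{ is a $(k{+}1)$-dimensional face of }P\}\,.
\]

\begin{lemma}\label{lem:generic}
Let $F$ be a face of a framed polytope and let $x,y\in V$.
\begin{enumerate}
\item If $\dim F\leq k$, then $x+\ell_s$ is constant on $F$ for some $s\in\R^k$.
\item For all $s\in\R^k$, we have $\dim F^{\pm e_{k+1}+\ell_s}\leq k$.
\item If $t\notin T_k(x)$, then $\dim F^{x+te_{k+1}+\ell_s}\leq k$ for all $s\in\R^k$.
\item For all $\eps$, we have $T_k(x+\eps y)\subseteq T_k(x)+\eps T_k(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because $\pi_k$ is injective on $F$. If the face in (3) contained a $(k{+}1)$-dimensional face $G$, then $t$ would equal $\tau_G(x)$. Statement (2) is the case $x=0$, $t=\pm1$ of (3), and (4) follows from the linearity of $\tau_G$.
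\end{proof}

A \demph{$k$-fiber} of $F$ is a nonempty set $F\cap\pi_k^{-1}(q)$. The \demph{coherent subcomplexes} of $F$ are the sets
\[
 S_k(F,x)\ :=\ \bigcup_{s\in\R^k}F^{x+\ell_s}\,.
\]
By linear programming duality, $S_k(F,x)$ meets each $k$-fiber $\Phi$ of $F$ in $\Phi^x$. If $\Phi$ meets $F^{x+\ell_s}$, then $\Phi^x=\Phi\cap F^{x+\ell_s}$. For fixed $k\leq\dim F$, the sets $S_k(F,x)$ correspond to the faces of the fiber polytope of $F\to\pi_k(F)$~\cite{BS}.

\section{Free \texorpdfstring{$\omega$}{omega}-Categories on Polytopes}\label{sec:free}

\subsection{Iterated composites}

Fix an $\omega$-category $\calD$. Let $\gamma\colon\R\to\calD$ be locally constant outside a finite set, and write $\gamma(t-)$ and $\gamma(t+)$ for its values just before and just after $t$. We call $\gamma$ a \demph{$k$-path} if
\[
 d_k^\pm\gamma(t)\ =\ \gamma(t\pm)\qquad\text{for all }t\in\R\,.
\]
A $k$-path is locally constant at $t$ exactly when $\gamma(t)$ is a $k$-cell. If $T=\{t_1<\dotsb<t_m\}$ is nonempty and contains all other points, then the \demph{composite} of $\gamma$ is
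\[
 \prod_{t\in T}\gamma(t)\ :=\ \gamma(t_1)\circ_k\dotsb\circ_k\gamma(t_m)\,.
\]
Enlarging $T$ only inserts identities, so the composite does not depend on $T$. Its images under $d_k^-$ and $d_k^+$ are the values of $\gamma$ near $-\infty$ and $+\infty$.

We define \demph{composable} functions $\varphi\colon\R^k\to\calD$ and their \demph{iterated composites} $\int\varphi=\int_{\R^k}\varphi(s)\,ds$ recursively. A function on $\R^0$ is composable, and $\int\varphi$ is its value. A function on $\R^{k+1}$ is composable if each $\varphi(\,\cdot\,,t)$ is composable and $t\mapsto\int_{\R^k}\varphi(s,t)\,ds$ is a $k$-path. Then $\int\varphi$ is the composite of that path. These notions are invariant under translations and positive dilations of $\R^k$, and $\omega$-functors preserve them.

\begin{lemma}\label{lem:interchange}
Let $\varphi,\psi\colon\R^k\to\calD$ be composable and let $m\geq k$.
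\begin{enumerate}
\item The function $d_m^\alpha\varphi$ is composable, and $\int d_m^\alpha\varphi=d_m^\alpha\int\varphi$.
\item If $d_m^+\varphi=d_m^-\psi$, then $\varphi\circ_m\psi$ is composable, and
$\int(\varphi\circ_m\psi)=\int\varphi\,\circ_m\int\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $k$, it suffices to prove the same statements for $j$-paths $\gamma,\delta$ with $j<m$. The values $\gamma(t\pm)$ are $j$-cells, so they are fixed by $d_m^\alpha$. As $d_j^\pm d_m^\alpha=d_j^\pm$, the function $d_m^\alpha\gamma$ is a $j$-path. Since $d_m^\alpha$ preserves $\circ_j$, we obtain (1).

If $d_m^+\gamma=d_m^-\delta$, then applying $d_j^\pm$ gives $\gamma(t\pm)=\delta(t\pm)$. This $j$-cell equals both $\gamma(t\pm)\circ_m\delta(t\pm)$ and $d_j^\pm(\gamma(t)\circ_m\delta(t))$. Hence $\gamma\circ_m\delta$ is a $j$-path, and (2) is the interchange law.
\end{proof}

\subsection{Diagrams on a polytope}

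Let $P$ be a framed polytope and let $1\leq n\leq\infty$. Suppose that each face $G$ of dimension less than $n$ has a \demph{label} $a(G)\in\calD$. For any face $F$, labeled or not, set
\begin{equation}\label{eq:ak}
 a_k(F,x)\ :=\ \int_{\R^k}a\bigl(F^{x+\ell_s}\bigr)\,ds\,,
\end{equation}
provided that these labels exist and form a composable function. Thus $a_0(F,x)=a(F^x)$, and $a_{k+1}(F,x)$ is the composite of $t\mapsto a_k(F,x+te_{k+1})$. Neither the existence nor the value of $a_k(F,x)$ changes if we multiply $x$ by a positive number, add $\ell_s$ for some $s\in\R^k$, or add a functional that is constant on $F$.

\begin{definition}
The labeling $a$ is a \demph{diagram} if, for every labeled face $F$ and every $k\geq0$, the cells $a_k(F,\pm e_{k+1})$ exist and
\begin{equation}\label{eq:diagram}
 d_k^\pm a(F)\ =\ a_k(F,\pm e_{k+1})\,.
\end{equation}
When all faces are labeled, we call $a$ a \demph{diagram on $P$}.
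\end{definition}

\begin{example}
If $F$ is a polygon, then $F^{-e_2+te_1}$ runs along its lower boundary as $t$ increases, and $a_1(F,-e_2)$ is the $\circ_0$-composite of the lower edges. If $\dim F=3$, then $a_2(F,-e_3)$ takes the lower facets in order of their slopes in the $e_2$ direction. The facets of a given slope $t$ are first joined under $\circ_0$ with the other faces $F^{-e_3+te_2+se_1}$, which connect them to the initial and final vertices of $F$.
\end{example}

\begin{lemma}\label{lem:unit}
Let $F$ be a labeled face of dimension $m$. Then \eqref{eq:diagram} holds for $F$ and all $k$ if and only if it holds for $k<m$ and $a(F)$ is an $m$-cell. In that case $a_k(F,0)=a(F)$ for all $k$, and $a_k(F,y)=a(F)$ for all $y\in V$ when $k\geq m$.
\end{lemma}

\begin{proof}
We have $a_0(F,0)=a(F)$. Suppose that $a_k(F,0)=a(F)$ and that \eqref{eq:diagram} holds for $k$. Then $a_k(F,te_{k+1})$ equals $d_k^-a(F)$, $a(F)$, or $d_k^+a(F)$ according as $t$ is negative, zero, or positive. Hence $a_{k+1}(F,0)=a(F)$.

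So if \eqref{eq:diagram} holds for all indices below $k$, then $a_k(F,0)=a(F)$. If also $k\geq m$, then $a_k(F,y)=a(F)$ for all $y$ by Lemma~\ref{lem:generic}(1), and \eqref{eq:diagram} for $k$ says that $a(F)$ is a $k$-cell. The lemma follows by induction on $k$.
\end{proof}

Say that $x$ is \demph{$k$-admissible} for $F$ if $F^{x+\ell_s}$ is labeled for all $s\in\R^k$. This is an open condition on $x$. Indeed, the other $x$ form the union, over unlabeled faces $G\subseteq F$, of the polyhedral cones $\{x\mid G\subseteq F^x\}+\operatorname{span}(e_1,\dotsc,e_k)$. Every $x$ is $k$-admissible for a labeled face. By Lemma~\ref{lem:generic}(2), $\pm e_{k+1}$ is $k$-admissible for every face when $k<n$.

Our key result is that the composites~\eqref{eq:ak} exist whenever their labels do. Its third part drives the induction: it says that we may compose a refined subdivision by first composing within each coarse face.

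\begin{theorem}\label{thm:paste}
Let $a$ be a diagram on the faces of $P$ of dimension less than $n$. Let $F$ be any face, let $k<n$, and let $x$ be $k$-admissible for $F$.
\begin{enumerate}
\item The cell $a_k(F,x)$ exists.
\item For $j<k$, we have $d_j^\pm a_k(F,x)=a_j(F,\pm e_{j+1})$.
\item For each $y\in V$, the function $s\mapsto a_k(F^{x+\ell_s},y)$ is composable, and for all sufficiently small $\eps>0$,
\[
 a_k(F,x+\eps y)\ =\ \int_{\R^k}a_k\bigl(F^{x+\ell_s},y\bigr)\,ds\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $k$, for all $F$ and $x$ at once. The case $k=0$ is~\eqref{eq:perturb}. Assume the theorem for $k$, suppose that $k{+}1<n$, and let $x$ be $(k{+}1)$-admissible for $F$. Put $e:=e_{k+1}$. For $s\in\R^k$ and $t\in\R$, write
\[
 F_{s,t}\ :=\ F^{x+te+\ell_s}\qquad\text{and}\qquad
 \gamma(t)\ :=\ a_k(F,x+te)\,.
\]
All of the faces $F_{s,t}$ are labeled, so $\gamma(t)$ exists.

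\emph{Proof of \textup{(1)} and \textup{(2)}.} Apply (3) at $x+te$ in the direction $\pm e$. With~\eqref{eq:diagram} and Lemma~\ref{lem:interchange}, this gives, for small $\eps>0$,
\begin{equation}\label{eq:sides}
 \gamma(t\pm\eps)\ =\ \int_{\R^k}a_k(F_{s,t},\pm e)\,ds
 \ =\ \int_{\R^k}d_k^\pm a(F_{s,t})\,ds\ =\ d_k^\pm\gamma(t)\,.
\end{equation}
Next apply (3) at $\pm e$ in the direction $x$. The faces $F^{\pm e+\ell_s}$ have dimension at most $k$, so Lemma~\ref{lem:unit} gives, for large $t>0$,
\[
 \gamma(\pm t)\ =\ a_k(F,\pm e+x/t)\ =\ \int_{\R^k}a_k(F^{\pm e+\ell_s},x)\,ds
 \ =\ a_k(F,\pm e)\,.
\]
Thus $\gamma$ is constant on each side of every point and near $\pm\infty$. By compactness it is locally constant outside a finite set, and by~\eqref{eq:sides} it is a $k$-path. This proves (1) for $k{+}1$, and (2) for $j=k$. For $j<k$, we have
\[
 d_j^\pm a_{k+1}(F,x)\ =\ d_j^\pm d_k^-a_{k+1}(F,x)\ =\ d_j^\pm a_k(F,-e)
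 \ =\ a_j(F,\pm e_{j+1})\,.
\]

If $t\notin T_k(x)$, then each $a(F_{s,t})$ is a $k$-cell by Lemmas~\ref{lem:generic}(3) and~\ref{lem:unit}. So $\gamma(t)$ is a $k$-cell by Lemma~\ref{lem:interchange}(1). Hence, for any finite set $T\supseteq T_k(x)$,
\begin{equation}\label{eq:word}
 a_{k+1}(F,x)\ =\ \prod_{t\in T}a_k(F,x+te)\,.
\end{equation}
Here and below, products are $\circ_k$-composites in increasing order of the index. We now have (1), (2), and~\eqref{eq:word} at level $k{+}1$ for every face and every admissible functional.

\emph{Proof of \textup{(3)}.} Fix $y$ and $t$. Applying~\eqref{eq:word} to the face $F_{s,t}$ gives
\[
 a_{k+1}(F_{s,t},y)\ =\ \prod_{u\in T_k(y)}a_k(F_{s,t},y+ue)\,.
\]
By (3) at level $k$, each factor is a composable function of $s$, with iterated composite $a_k(F,x+te+\eps(y+ue))$ for small $\eps$. By Lemma~\ref{lem:interchange}(2) their product is composable, and
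\begin{equation}\label{eq:delta}
 \delta(t)\ :=\ \int_{\R^k}a_{k+1}(F_{s,t},y)\,ds
 \ =\ \prod_{u\in T_k(y)}a_k\bigl(F,\,x+\eps y+(t+\eps u)e\bigr)\,.
\end{equation}
Take $\eps$ so small that three conditions hold: equation~\eqref{eq:delta} is valid for the finitely many $t\in T_k(x)$; the functional $x+\eps y$ is $(k{+}1)$-admissible; and the numbers $t+\eps u$, for $(t,u)\in T_k(x)\times T_k(y)$, increase strictly in the lexicographic order of $(t,u)$. These numbers include $T_k(x+\eps y)$, by Lemma~\ref{lem:generic}(4). So~\eqref{eq:word} for $x+\eps y$ becomes
\[
 a_{k+1}(F,x+\eps y)\ =\ \prod_{t\in T_k(x)}\delta(t)\,.
\]

It remains to show that $\delta$ is a $k$-path which is locally constant outside $T_k(x)$. For $t\notin T_k(x)$, all $F_{s,t}$ have dimension at most $k$, so $\delta(t)=\gamma(t)$ by Lemma~\ref{lem:unit}. For any $t$, Lemma~\ref{lem:interchange}(1), statement (2), and~\eqref{eq:sides} give
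\[
 d_k^\pm\delta(t)\ =\ \int_{\R^k}a_k(F_{s,t},\pm e)\,ds\ =\ \gamma(t\pm)\ =\ \delta(t\pm)\,.
\]
This completes the induction.
\end{proof}

\subsection{The \texorpdfstring{$\omega$}{omega}-category of a framed polytope}

\begin{theorem}\label{thm:free}
For every framed polytope $P$ there is an $\omega$-category $\calC(P)$, freely generated by one cell $[F]$ of dimension $\dim F$ for each face $F$, in which
\[
 d_k^\pm[F]\ =\ \int_{\R^k}\bigl[F^{\pm e_{k+1}+\ell_s}\bigr]\,ds
 \qquad\text{for all }k\geq0\,.
\]
For any $\omega$-category $\calD$, evaluation on the generators is a bijection from $\omega$-functors $\calC(P)\to\calD$ to diagrams on $P$ with values in $\calD$.
\end{theorem}

\begin{proof}
Let $\calC_0$ be the set of vertices. Suppose that $\calC_{n-1}$ has been built and that $a(G):=[G]$ is a diagram on the faces of dimension less than $n$. If $\dim F=n$, then the two $(n{-}1)$-cells $a_{n-1}(F,\pm e_n)$ exist and are parallel, by Theorem~\ref{thm:paste}. Form $\calC_n$ by freely adjoining a cell $[F]$ between them, for each such $F$. Then \eqref{eq:diagram} holds for $F$ when $k=n{-}1$ by construction, when $k<n{-}1$ by Theorem~\ref{thm:paste}(2), and when $k\geq n$ by Lemma~\ref{lem:unit}. Set $\calC(P):=\calC_{\dim P}$.

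An $\omega$-functor carries diagrams to diagrams. Conversely, let $b$ be a diagram on $P$, and suppose that $[G]\mapsto b(G)$ defines an $\omega$-functor on $\calC_{n-1}$. For $\dim F=n$, it sends $a_{n-1}(F,\pm e_n)$ to $b_{n-1}(F,\pm e_n)=d_{n-1}^\pm b(F)$. As $b(F)$ is an $n$-cell, the functor extends uniquely to $\calC_n$ with $[F]\mapsto b(F)$.
\end{proof}

\begin{remark}
Repeated use of~\eqref{eq:word} writes the source of an $n$-dimensional face as a finite word in the generators. Each input occurs in this word exactly once, because it equals $F^{-e_n+\ell_s}$ for a unique $s$, and this $s$ is sampled by Lemma~\ref{lem:generic}(3). All other letters have dimension less than $n{-}1$. The target is made from the outputs in the same way.
\end{remark}

Different functionals may sweep out one coherent subcomplex in different orders. The resulting composites agree, so each face of a fiber polytope determines a single cell.

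\begin{theorem}\label{thm:unique}
Let $a$ be a diagram on $P$. If $S_k(F,x)=S_k(F,x')$, then $a_k(F,x)=a_k(F,x')$.
\end{theorem}

\begin{proof}
Put $y:=x'-x$ and $x_r:=x+ry$ for $0\leq r\leq1$. On each $k$-fiber, $x$ and $x'$ have the same maximizing face, so $x_r$ does too. Hence each face $G=F^{x_r+\ell_s}$ lies in $S_k(F,x)=S_k(F,x')$. A relative interior point of $G$, and so all of $G$, lies in some $F^{x+\ell_u}$ and in some $F^{x'+\ell_v}$. Then $y+\ell_{v-u}$ is constant on $G$, and
\[
 a_k(G,\pm y)\ =\ a_k(G,0)\ =\ a(G)\,.
\]
By Theorem~\ref{thm:paste}(3), $a_k(F,x_r)$ is a locally constant function of $r$.
\end{proof}

\subsection{Functoriality}

Say that $P$ \demph{refines} a polytope $Q$ in the same space if the normal fan of $P$ refines that of $Q$. This holds when $Q$ is a Minkowski summand of $P$. Then $\rho(P^x):=Q^x$ defines a surjection from the faces of $P$ to the faces of $Q$.

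\begin{theorem}\label{thm:functor}
If a framed polytope $P$ refines $Q$, then its frame is generic for $Q$, and a labeling $a$ of $Q$ is a diagram if and only if $a\rho$ is a diagram on $P$. In particular, $[F]\mapsto[\rho F]$ defines an $\omega$-functor $\calC(P)\to\calC(Q)$.
\end{theorem}

\begin{proof}
Each normal cone of $Q$ contains a normal cone of $P$ of the same dimension. So each face of $Q$ is parallel to a face of $P$ of the same dimension, which gives genericity. By~\eqref{eq:perturb}, $\rho(F^y)=(\rho F)^y$. Hence equation~\eqref{eq:diagram} for $a\rho$ and $F$ is identical to that for $a$ and $\rho F$. The last statement follows from Theorem~\ref{thm:free}.
\end{proof}

\section{Framed Polytopes and Molecules}\label{sec:mol}

We recall the combinatorial notion of a pasting diagram from~\cite{Had} and then verify it for all framed polytopes.

\subsection{Molecules}

Molecules are certain graded posets whose cover relations are marked as inputs or outputs. We need the definition only for \demph{subcomplexes} of a framed polytope $P$, that is, unions of faces. For a subcomplex $U$, let $\partial_k^+U$ be the union of the $k$-dimensional faces of $U$ that are not an input of any face of $U$, together with the maximal faces of $U$ of dimension less than $k$. Define $\partial_k^-U$ in the same way using outputs. Put $\partial_kU:=\partial_k^-U\cup\partial_k^+U$ and $\partial_{-1}^\pm U:=\emptyset$. Call $U$ \demph{round} if $\partial_k^-U\cap\partial_k^+U=\partial_{k-1}U$ for $0\leq k<\dim U$. \demph{Molecules} are generated by three rules.
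\begin{itemize}
\item A vertex is a molecule.
\item If $U$ and $U'$ are molecules with $U\cap U'=\partial_k^+U=\partial_k^-U'$, then $U\circ_kU':=U\cup U'$ is a molecule.
\item Let $F$ be an $n$-dimensional face, with $U^-$ the union of its inputs and $U^+$ the union of its outputs. If $U^\pm$ are round molecules, $\partial_{n-2}^\alpha U^-=\partial_{n-2}^\alpha U^+$ for both signs $\alpha$, and $U^-\cap U^+=\partial_{n-2}U^-$, then $F$ is a molecule.
\end{itemize}
Call $P$ \demph{acyclic} if its faces can be totally ordered so that each face comes after its inputs and before its outputs. This is the strong loop-freeness of Steiner~\cite{St2}.

\begin{proposition}\label{prop:known}
The following statements hold.
\begin{enumerate}
\item Molecules satisfy $\partial_j^\alpha\partial_k^\beta U=\partial_j^\alpha U$ for $j<k$. Moreover, $\partial_k^-(U\circ_kU')=\partial_k^-U$ and $\partial_k^+(U\circ_kU')=\partial_k^+U'$.
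\item If every face of $P$ is a molecule, then the isomorphism classes of maps from molecules to $P$ form an $\omega$-category $\Mol(P)$ under $\partial_k^\pm$ and $\circ_k$. Its cells include the subcomplexes that are molecules.
\item If in addition $P$ is acyclic, then these are its only cells, and $\Mol(P)$ is freely generated by the faces.\qed
\end{enumerate}
\end{proposition}

Parts (1) and (2) are in~\cite{Had}. Part (3) is in~\cite{Had,HK} and goes back to Steiner~\cite{St1}.

\subsection{Coherent subcomplexes are molecules}

\begin{lemma}\label{lem:boundary}
Let $k\leq\dim F$ and $S=S_k(F,x)$. Then $\partial_k^\pm S$ meets each $k$-fiber $\Phi$ of $F$ in $(\Phi^x)^{\pm e_{k+1}}$.
\end{lemma}

\begin{proof}
We first show that each maximal face $H=F^{x+\ell_s}$ of $S$ has dimension at least $k$. Otherwise some $\ell_u$ with $0\neq u\in\R^k$ is constant on $H$. It is not constant on $F$, by genericity. So the numbers $r$ with $H\subseteq F^{x+\ell_s+r\ell_u}$ form a nonempty closed interval other than $\R$. At an endpoint this inclusion is strict, by~\eqref{eq:perturb}, contradicting maximality.

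We treat the sign $+$, the other being symmetric. Let $S^+$ be the union of the sets $(\Phi^x)^{e_{k+1}}$. It is the union of the subcomplexes $S_k(H,e_{k+1})$ over the maximal faces $H$ of $S$. By the first paragraph and Lemma~\ref{lem:generic}(2), both $S^+$ and $\partial_k^+S$ are unions of $k$-dimensional faces.

Let $G\subseteq S$ be a $k$-dimensional face, $p$ a point in its relative interior, and $\Phi$ the $k$-fiber through $p$. If $G$ is an input of a face $G'\subseteq S$, then $e_{k+1}$ increases along the segment $G'\cap\Phi$ leaving $p$. So $p\notin S^+$.

Conversely, suppose that $p\notin S^+$, and choose a maximal face $H\supseteq G$ of $S$, so that $\Phi^x=H\cap\Phi$. The kernel of $\pi_k$ is complementary to the direction space of $G$. Hence $p$ is a vertex of $H\cap\Phi$, and the edges there are the sets $G'\cap\Phi$ for the $(k{+}1)$-dimensional faces $G'$ with $G\subset G'\subseteq H$. The functional $e_{k+1}$ increases along one of these edges, and then $G$ is an input of $G'$. Thus $S^+$ and $\partial_k^+S$ have the same $k$-dimensional faces.
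\end{proof}

\begin{theorem}\label{thm:mol}
Every framed polytope $P$ is a molecule, as is every coherent subcomplex $S_k(F,x)$ with $k\leq\dim F$. There is an $\omega$-functor $\calC(P)\to\Mol(P)$ that sends $[F]$ to $F$ and sends the cell $\int_{\R^k}[F^{x+\ell_s}]\,ds$ to $S_k(F,x)$.
\end{theorem}

\begin{proof}
Suppose that the faces of dimension less than $n$ are molecules. We claim that if $k\leq\dim F$ and $S_k(F,x)$ has dimension less than $n$, then it is a molecule and
\begin{equation}\label{eq:molbd}
 \partial_j^\pm S_k(F,x)\ =\ S_j(F,\pm e_{j+1})\qquad\text{for }j<k\,.
\end{equation}
This holds for $k=0$. To pass from $k$ to $k{+}1$, put $e:=e_{k+1}$ and $S(t):=S_k(F,x+te)$. Each $S(t)$ is a molecule by induction, and their union is $S_{k+1}(F,x)$. Write $T_k(x)=\{t_1<\dotsb<t_m\}$.

Let $\Phi$ be a $k$-fiber of $F$. For $t\notin T_k(x)$, the set $\Phi^{x+te}$ is a $k$-fiber of a face of dimension at most $k$, so it is a point. By~\eqref{eq:perturb}, this point is constant on each component of $\R\setminus T_k(x)$, and it equals $(\Phi^{x+t_ie})^{\pm e}$ on the two components next to $t_i$. Lemma~\ref{lem:boundary} now gives
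\[
 \partial_k^+S(t_i)\ =\ S(t)\ =\ \partial_k^-S(t_{i+1})\qquad\text{for }t_i<t<t_{i+1}\,.
\]
A point of $\Phi$ that maximizes both $x+t_he$ and $x+t_{i+1}e$, where $h\leq i$, also maximizes $x+te$. Therefore $S(t_1)\cup\dotsb\cup S(t_i)$ meets $S(t_{i+1})$ exactly in $S(t)$. Every $S(t)$ is contained in some $S(t_i)$, so Proposition~\ref{prop:known}(1) shows that
\begin{equation}\label{eq:molword}
 S_{k+1}(F,x)\ =\ S(t_1)\circ_k\dotsb\circ_kS(t_m)
\end{equation}
is a molecule. Its boundaries $\partial_k^\pm$ are the sets $S(t)$ for $t$ near $\pm\infty$. These equal $S_k(F,\pm e)$, because each $\Phi^{\pm e}$ is a point by Lemma~\ref{lem:generic}(2). The other cases of~\eqref{eq:molbd} follow from Proposition~\ref{prop:known}(1). This proves the claim.

Now let $\dim F=n$. For $j<n$, put $B_j^\pm:=S_j(F,\pm e_{j+1})$. For $j\leq n$, let $R_j$ be the union of the faces $F^{\ell_s}$ with $0\neq s\in\R^j$. It consists of the points of $F$ lying over the boundary of $\pi_j(F)$. A point lies in $B_j^-\cap B_j^+$ exactly when $e_{j+1}$ is constant on its $j$-fiber. This fails over the interior of $\pi_j(F)$, since $\pi_{j+1}(F)$ has dimension $j{+}1$. It holds over the boundary, where each fiber lies in a face of dimension less than $j$ and so is a point. Thus
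\[
 B_j^-\cap B_j^+\ =\ R_j\qquad\text{and}\qquad
 R_{j+1}\ =\ B_j^-\cup B_j^+\cup R_j\ =\ B_j^-\cup B_j^+\,.
\]
The inputs and outputs of $F$ have unions $U^\pm=B_{n-1}^\pm$. By the claim, these are molecules with $\partial_j^\alpha U^\pm=B_j^\alpha$ for $j<n{-}1$. The last display shows that they are round and that $U^-\cap U^+=\partial_{n-2}U^-$. So $F$ is a molecule.

By induction on $n$, all faces and all coherent subcomplexes are molecules. Label each face by itself in $\Mol(P)$. The proof of~\eqref{eq:molword} shows that $a_k(F,x)=S_k(F,x)$ for $k\leq\dim F$. Lemma~\ref{lem:boundary} with $x=0$ then gives~\eqref{eq:diagram} for $k<\dim F$. By Lemma~\ref{lem:unit} this labeling is a diagram, and Theorem~\ref{thm:free} supplies the $\omega$-functor.
\end{proof}

\begin{corollary}\label{cor:acyclic}
If $P$ is acyclic, then $\calC(P)\simeq\Mol(P)$. In this case each cell of $\calC(P)$ is determined by the subcomplex that it covers, and the notion of a diagram on $P$ depends only on which facets are inputs and which are outputs.
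\end{corollary}

\begin{proof}
Both $\omega$-categories are freely generated, and the $\omega$-functor of Theorem~\ref{thm:mol} is a bijection on the generators of each dimension. By induction on dimension it is an isomorphism. Diagrams on $P$ are then the $\omega$-functors on $\Mol(P)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:free} is not a formal consequence of Theorem~\ref{thm:mol}. From dimension four on, the $\omega$-category of a molecule need not be freely generated~\cite{HK}, and even the recent pasting theorem of~\cite{Cha} retains a hypothesis of acyclicity. For a polytope with loops, we do not claim that any two composites covering the same subcomplex agree. Theorem~\ref{thm:unique} asserts this for the composites $a_k(F,x)$ with $F$ and $k$ fixed.
\end{remark}

\section{Polytopes of Painted Trees}\label{sec:painted}

We realize the polytopes considered in~\cite{FLS} as sums of simplices and show that one frame makes them all acyclic.

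\subsection{Painted trees and sums of simplices}

Let $b_1,\dotsc,b_n$ be the standard basis of $\R^n$, let $p_1,\dotsc,p_n$ be the dual basis, and put $b_0:=0$. For a functional $x$, write $x_i:=x(b_i)$, so that $x_0=0$. For $A\subseteq\{0,\dotsc,n\}$, let $\Delta_A$ be the convex hull of $\{b_i\mid i\in A\}$. Then $\Delta_A^x=\Delta_{A(x)}$, where $A(x)$ is the set of $i\in A$ for which $x_i$ is largest. A family $\calH$ of sets, each with at least two elements, gives the polytope
\[
 P_\calH\ :=\ \sum_{A\in\calH}\Delta_A\,.
\]
Its face $P_\calH^x$ determines, and is determined by, the sets $A(x)$ for $A\in\calH$.

In the following table, $I$ ranges over the intervals of $\{1,\dotsc,n\}$, and singletons are discarded.
\[
\begin{array}{l|l|l}
 \text{polytope}&\text{members of }\calH&\text{vertices}\\\hline
 \text{permutahedron}&\text{all sets}&\text{permutations of }n{+}1\\
 \text{multiplihedron }J_n&I\text{ and }I\cup\{0\}&\text{painted trees}\\
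 \text{composihedron }\CK_n&I\cup\{0\}&\text{weighted trees}\\
 \text{associahedron }K_n&I&\text{binary trees}\\
 \text{hypercube}&\{0,i\}&\text{composition trees}
\end{array}
\]
The realizations of $K_n$, $J_n$, and $\CK_n$ are due to Loday~\cite{Lod} and Forcey~\cite{For1,For2}, and these descriptions as sums come from~\cite{Pos,AD}. Our subscript counts the nodes of a binary tree, so $\dim K_n=n{-}1$ and $\dim J_n=\dim\CK_n=n$.

To see the trees, write $x_1,\dotsc,x_n$ in the gaps between $n{+}1$ leaves. The gaps holding the largest value form the root node, and the subtrees are formed recursively from the remaining runs of gaps. Each node $v$ of the resulting planar tree has a set $G_v$ of gaps, on which $x$ has a common value, the \demph{level} of $v$. The face $K_n^x$ records this tree. The face $J_n^x$ also records the signs of the levels, and nodes of positive level are \demph{painted}. The face $\CK_n^x$ retains only the number of leaves of each maximal subtree of negative nodes.

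\subsection{A frame without loops}

Let $F$ be a face of some $P_\calH$. There is a partition of $\{0,\dotsc,n\}$ into \demph{blocks} such that the direction space $D(F)$ of $F$ is spanned by the differences $b_i-b_j$ within blocks. Let $Z(F)$ be the set of elements that are not smallest in their block, so $|Z(F)|=\dim F$. For $Z\subseteq\{1,\dotsc,n\}$, let $p_Z$ be the exterior product of the $p_i$ for $i\in Z$, in \emph{decreasing} order. The form $p_{Z(F)}$ is nonzero on $D(F)$. Call a frame \demph{lexicographic} if, for every such $F$, the form $e_1\wedge\dotsb\wedge e_{\dim F}$ is a positive multiple of $p_{Z(F)}$ on $D(F)$. Such a frame is generic for every $P_\calH$.

\begin{example}
For large $q$, the frame $e_k:=\sum_{i=1}^nq^i(-i)^{k-1}p_i$ is lexicographic. Indeed,
\[
 e_1\wedge\dotsb\wedge e_j\ =\ \sum_{|Z|=j}c_Z\,q^{\sum_{i\in Z}i}\,p_Z\,,
\]
where each $c_Z$ is a positive Vandermonde determinant. If $\dim F=j$, then $p_Z$ is nonzero on $D(F)$ only when $Z$ omits one element of each block. Among these sets, $Z(F)$ has strictly the largest sum.
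\end{example}

Call $\calH$ \demph{chordal} if, whenever $A,B\in\calH$ (possibly equal) have the same largest element $m$, the set $(A\cup B)\setminus\{m\}$ is a singleton or lies in $\calH$. All five families in the table are chordal. This is a variant of the elimination condition of~\cite{CHMMM}. The proof below uses a back-and-forth order like those of the Gray codes in~\cite{CHMMM,Faces}, on a decomposition akin to the cubical subdivisions of Saneblidze and Umble~\cite{SU}.

\begin{theorem}\label{thm:chordal}
If $\calH$ is chordal, then $P_\calH$ is acyclic in every lexicographic frame. In particular, this holds for the multiplihedra, composihedra, associahedra, and permutahedra.
\end{theorem}

\begin{proof}
Partition $\R^m$, with coordinates $x_1,\dotsc,x_m$, into relatively open cones according to the sets $A(x)$ for those $A\in\calH$ with $A\subseteq\{0,\dotsc,m\}$. Let $\sigma$ be such a cone in $\R^{m-1}$. For each $A\in\calH$ with largest element $m$, let $h_A(x)$ be the maximum of $x_i$ over $i\in A\setminus\{m\}$. By chordality, $h_A$ agrees on $\sigma$ with a fixed one of $x_0,\dotsc,x_{m-1}$, and the sign of each difference $h_A-h_B$ is constant on $\sigma$. The cones of $\R^m$ over $\sigma$ are therefore the \demph{graphs} of the functions $h_A$ and the open \demph{bands} into which they cut $\sigma\times\R$. Order these cones from bottom to top if the codimension of $\sigma$ is even, and from top to bottom if it is odd.

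For a face $F$, let $N_m(F)$ be the projection to $\R^m$ of its relatively open normal cone. This is one of the cones above, and it is a graph exactly when $m\in Z(F)$. Compare two distinct faces by comparing their cones $N_m$ at the first $m$ where these differ. This is a total order on the faces.

Let $G$ be a facet of $F$, let $m$ be this first index, and let $r$ be the codimension of $N_{m-1}(F)=N_{m-1}(G)$. Then $r$ is the number of elements of $Z(F)$ less than $m$. As $N_m(F)$ lies in the closure of $N_m(G)$, the former is a graph and the latter is an adjacent band. The blocks of $G$ refine those of $F$, so $Z(F)=Z(G)\cup\{m\}$.

Choose $y$ with $P_\calH^y=G$, and put $j:=\dim F$. By definition, $G$ is an output exactly when $e_1\wedge\dotsb\wedge e_{j-1}\wedge y$ is a positive multiple of $e_1\wedge\dotsb\wedge e_j$ on $D(F)$. The kernel of $y$ on $D(F)$ is $D(G)$, so this says that $p_{Z(G)}\wedge y$ is a positive multiple of $p_{Z(F)}$ there. Let $i^*$ be the smallest element in the block of $F$ containing $i$. On $D(F)$ we have $y=\sum_{i\in Z(F)}(y_i-y_{i^*})p_i$, and so
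\[
 p_{Z(G)}\wedge y\ =\ (-1)^r\,(y_m-y_{m^*})\,p_{Z(F)}\,.
\]
The graph $N_m(F)$ has equation $x_m=x_{m^*}$. Thus $G$ is an output exactly when its band is above this graph and $r$ is even, or below it and $r$ is odd. These are the cases in which $G$ follows $F$.
\end{proof}

All lexicographic frames give the same inputs and outputs. By Corollary~\ref{cor:acyclic}, they give the same diagrams on $P_\calH$ when $\calH$ is chordal. From now on, frames are lexicographic. The restriction of such a frame to a coordinate subspace is again lexicographic. So for $G\subseteq\{1,\dotsc,n\}$, we may identify diagrams on $K_{|G|}$ and $J_{|G|}$ with diagrams on their copies $K(G)$ and $J(G)$ in the coordinates $G$.

\begin{corollary}
The cellular maps from the permutahedron to $J_n$, from $J_n$ to $K_n$ and $\CK_n$, and from $\CK_n$ to the hypercube induce $\omega$-functors. Splitting at a leaf induces coassociative $\omega$-functors
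\[
 \calC(J_n)\ \longrightarrow\ \calC(J_i)\times\calC(J_{n-i})\,,\qquad 0\leq i\leq n\,,
\]
and likewise for the composihedra, associahedra, and hypercubes. On $0$-cells these are the terms of the coproducts of\/~\cite{FLS}.
\end{corollary}

\begin{proof}
Each target in the first statement is a summand of its source, and $J(\{1,\dotsc,i\})$ and $J(\{i{+}1,\dotsc,n\})$ are summands of $J_n$. Apply Theorem~\ref{thm:functor}. On generators, the splitting functor cuts the sequence $x_1,\dotsc,x_n$ after $x_i$. This is coassociative, and it splits the tree along the path from the corresponding leaf to the root. The other families are treated in the same way.
\end{proof}

\section{Coherence Laws in Every Dimension}\label{sec:laws}

Let $\calM$ be a nonsymmetric colored operad in $\omega$-categories, so that its composition maps are $\omega$-functors on cartesian products. Fix colors $X$ and $Y$, and consider cells
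\[
 \mu_g\in\calM(X^{g+1};X)\,,\qquad
 \nu_g\in\calM(Y^{g+1};Y)\,,\qquad
 f_g\in\calM(X^{g+1};Y)\,,
\]
where $g\geq1$ for $\mu$ and $\nu$, and $g\geq0$ for $f$.

Label a face of $K_n$ by composing along its tree, with $\mu_{|G_v|}$ at each node $v$. Label a face of $J_n$ in the same way, using $\mu$ at negative nodes, $f$ at nodes of level zero, and $\nu$ at positive nodes. Here we insert $f_0$ on each edge that goes from a leaf or a negative node to a positive node or the output. We call $\mu$ a \demph{directed $A_\infty$-structure} if it labels every $K_n$ by a diagram. Given two such structures $\mu$ and $\nu$, we call $f$ a \demph{directed $A_\infty$-map} if it labels every $J_n$ by a diagram. In particular, $\mu_1$ and $f_0$ are $0$-cells.

These conditions are useful only if each law can be stated once the earlier ones hold. For $\mu$ alone, Street's orientals~\cite{Str} give another way to write such laws.

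\begin{theorem}\label{thm:laws}
The following statements hold.
\begin{enumerate}
\item Let $n\geq2$, and suppose that $\mu_1,\dotsc,\mu_{n-1}$ label $K_1,\dotsc,K_{n-1}$ by diagrams. Then the composites $a_{n-2}(K_n,\pm e_{n-1})$ exist and are parallel. A cell $\mu_n$ completes a diagram on $K_n$ exactly when it is an $(n{-}1)$-cell with this source and target.
\item Let $\mu$ and $\nu$ be directed $A_\infty$-structures, let $n\geq1$, and suppose that $f_0,\dotsc,f_{n-1}$ label $J_0,\dotsc,J_{n-1}$ by diagrams. Then the composites $a_{n-1}(J_n,\pm e_n)$ exist and are parallel. A cell $f_n$ completes a diagram on $J_n$ exactly when it is an $n$-cell with this source and target.
\item If $\mu_1$ is strictly associative and the $\mu_g$ are its iterates, then the labels of $J_n$ descend to $\CK_n$. They form a diagram on $J_n$ exactly when they form one on $\CK_n$.
\end{enumerate}
\end{theorem}

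\begin{proof}
We begin with (2). Let $F=J_n^x$ be a proper face, so $x\neq0$. For each node $v$ of the tree of $x$, put $Q_v:=J(G_v)$ if $v$ has level zero, and $Q_v:=K(G_v)$ otherwise. In the first case $|G_v|<n$. So by hypothesis each $Q_v$ carries a diagram $a^v$, coming from $\mu$, $f$, or $\nu$ according to the level of $v$.

Every set of consecutive elements of $G_v$ has the form $I(x)$ for an interval $I$. If $v$ has level zero, then also $(I\cup\{0\})(x)=I(x)\cup\{0\}$. Hence $Q_v$ is a summand of $F$. By Theorem~\ref{thm:functor}, $F^y\mapsto(a^v(Q_v^y))_v$ is a diagram on $F$ with values in a product of $\omega$-categories.

The tree of $x+\eps y$ is obtained from that of $x$ by substituting, for each node $v$, the tree of $y$ restricted to $G_v$. By associativity in $\calM$, the label of $F^y$ is therefore the image of $(a^v(Q_v^y))_v$ under composition along the tree of $x$. This composition is an $\omega$-functor, as $f_0$ is a $0$-cell. Thus the labels form a diagram on every proper face of $J_n$. Statement (2) now follows from Theorem~\ref{thm:paste} and Lemma~\ref{lem:unit}.

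The proof of (1) is the same, with $Q_v=K(G_v)$ for all $v$. The tree of a proper face of $K_n$ has at least two nodes, so $|G_v|<n$.

In (3), the label of a subtree of negative nodes depends only on its number of leaves. So the labeling factors through the faces of $\CK_n$, and Theorem~\ref{thm:functor} applies.
\end{proof}

\begin{example}
Write $\mu_1$ and $\nu_1$ as juxtaposition and $f_0$ as $f$. Then $\mu_2$ is a $1$-cell $a(bc)\to(ab)c$, and $f_1$ is a $1$-cell $f(ab)\to f(a)f(b)$. The source and target of $f_2$ are
\begin{align*}
 f(a(bc))&\to f((ab)c)\to f(ab)f(c)\to(f(a)f(b))f(c)\,,\\
 f(a(bc))&\to f(a)f(bc)\to f(a)(f(b)f(c))\to(f(a)f(b))f(c)\,.
\end{align*}
If all cells of $\calM$ are $1$-cells, then the existence of $\mu_3$ and $f_2$ amounts to the pentagon and hexagon axioms. If they are all $2$-cells, then $\mu_3$ and $f_2$ are data, and $\mu_4$ and $f_3$ are equations in the shape of the three-dimensional associahedron and multiplihedron. When $\mu$ is strict, the first arrow of the source above is an identity, and the last equation takes the shape of the three-dimensional composihedron pictured in~\cite{FLS}.
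\end{example}

\end{document}
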